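\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}

\title{Bethe--Sommerfeld quantum graphs\\ without Diophantine approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A periodic quantum graph has the Bethe--Sommerfeld property if the number of gaps in its spectrum is finite and nonzero. Exner and Turek proved that such graphs exist, with any prescribed number of gaps, by studying one-sided rational approximations to the side ratio of a rectangular lattice. We give a proof which needs no number theory. The square lattice with unit edges and $\delta$ couplings of strengths $\alpha>0$ and $-\alpha$ on alternate columns has exactly $N$ gaps if and only if $(2N-1)\pi<\alpha\le(2N+1)\pi$. The argument consists of a $2\times2$ determinant and two elementary inequalities. We also derive the two nonexistence theorems of Exner and Turek from a single compactness argument, and recover their description of the golden-mean lattice without continued fractions.
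\end{abstract}

\noindent\emph{Keywords}: quantum graphs, periodic structure, spectral gaps, Bethe--Sommerfeld conjecture, $\delta$ coupling

\section{Introduction}\label{s:intro}

Quantum graphs describe a particle confined to a network of thin wires. Their spectra can often be computed explicitly, which makes them a good place to test general expectations about Schr\"odinger operators; the theory is presented in \cite{BK13}.

One such expectation is the \emph{Bethe--Sommerfeld conjecture} \cite{BS33}, by which periodicity in two or more directions leaves room for only finitely many spectral gaps. For Schr\"odinger operators with smooth periodic potentials this is a theorem, see \cite{Pa08} and the references there. On graphs it can fail. For instance, a rectangular lattice with commensurate sides and the same nonzero $\delta$ coupling at all vertices has infinitely many gaps \cite{Ex96}, while with the Kirchhoff coupling it has none. Exner and Turek \cite{ET17} asked whether anything lies between these extremes. Following them, we speak of a \emph{Bethe--Sommerfeld graph} if the number of gaps is finite and nonzero. A gap always means a bounded component of the complement of the spectrum in $\R$.

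Their answer has a negative and a positive part. The negative one concerns \emph{scale-invariant} couplings, those which have no Robin component.

\begin{theorem}[\cite{ET17}]\label{thm:absence}
If all the couplings of a periodic quantum graph are scale-invariant, its spectrum has either no gaps or infinitely many.
\end{theorem}

\begin{theorem}[\cite{ET17}]\label{thm:associated}
Let $H$ be the Hamiltonian of a periodic quantum graph, and let $H_0$ be obtained from it by deleting the Robin components of the couplings. If $H_0$ has a gap, then $H$ has infinitely many.
\end{theorem}

The positive part, on which most of \cite{ET17} is spent, is our main subject.

\begin{theorem}[\cite{ET17}]\label{thm:existence}
The class of Bethe--Sommerfeld graphs is nonempty. Moreover, for each $N\ge1$ it contains a connected $\Z^2$-periodic graph with $\delta$ couplings and exactly $N$ gaps.
\end{theorem}

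The original proof uses the rectangular lattice of \cite{Ex96,EG96} with the golden mean as its side ratio. It relies on a one-sided Markov constant and on best approximations `of the third kind', both developed for the purpose. Turek \cite{Tu18} treated cuboidal lattices, again by continued fractions, and Han\v{c}l and Turek \cite{HT18} carried the arithmetic theory further. An elementary example of another type appears in the work of Baradaran, Exner and Tater \cite{BET19}, where a ring chain with a coupling of preferred orientation has the spectrum $\{-1\}\cup[0,\infty)$. That graph is periodic in one direction only and has a single gap, so it does not give the second claim of Theorem~\ref{thm:existence}.

We show that the arithmetic can be avoided altogether. It suffices to keep all the edges equal and let the \emph{sign} of the coupling alternate from column to column. The resulting proof of Theorem~\ref{thm:existence} is Section~\ref{s:alternating}, whose only outside input is the Floquet--Bloch description of the spectrum. As far as we know, the example is new. The passage to a difference equation with which it starts is standard \cite{vB85,Ex97}. The mechanism behind it is related to the discrete Bethe--Sommerfeld theorem of Kr\"uger \cite{Kr11}, Embree and Fillman \cite{EF17}, and Han and Jitomirskaya \cite{HJ17}, although we do not use their results.

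The other two sections are independent of that proof. In Section~\ref{s:absence} we obtain Theorems~\ref{thm:absence} and~\ref{thm:associated} at once, without scattering matrices or secular determinants. Since our example has two coupling constants and that of \cite{ET17} has one, in Section~\ref{s:golden} we also give a short derivation of the exact number of gaps of the golden-mean lattice.

\section{Absence of the Bethe--Sommerfeld property}\label{s:absence}

\subsection{Couplings and Bloch solutions}

We consider metric graphs on which $\Z^\nu$, $\nu\ge1$, acts freely with finitely many orbits of vertices and edges, each edge being of finite length. The Hamiltonian $H$ acts as $-\mathrm{d}^2/\mathrm{d}x^2$ on the edges, with self-adjoint couplings invariant under the group.

Let $\Psi$ and $\Psi'$ be the vectors of boundary values and of derivatives at a vertex, the latter taken in the direction of the edges. By \cite[Thm.~1.4.4]{BK13}, every self-adjoint coupling has the form
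\begin{equation}\label{coupling}
(I-Q)\Psi=0,\qquad Q\Psi'=\Lambda\Psi,
\end{equation}
where $Q$ is an orthogonal projection and $\Lambda=Q\Lambda Q$ is Hermitian. The Robin component is $\Lambda$, so $H_0$ is defined by keeping $Q$ and putting $\Lambda=0$ at each vertex. (In the $ST$-form used in \cite{ET17}, $Q$ projects onto the range of $(I\;\;T)^*$, and $\Lambda=0$ means $S=0$.) The $\delta$ \emph{coupling} of strength $\alpha$ at a vertex $v$ requires that $\psi$ be continuous at $v$ and that its derivatives there sum to $\alpha\psi(v)$.

A \emph{Bloch solution} at energy $E$ is a nonzero function which solves $-\psi''=E\psi$ on the edges, satisfies the vertex conditions, and obeys $\psi(gx)=\e^{\im\vartheta\cdot g}\psi(x)$ for all $g\in\Z^\nu$ and some $\vartheta\in[-\pi,\pi]^\nu$. We use the basic result of Floquet theory \cite[Sec.~4.3]{BK13}:
\begin{equation}\label{Bloch}
E\in\sigma(H)\quad\Longleftrightarrow\quad\text{there is a Bloch solution at energy }E.
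\end{equation}

\subsection{Recurrence of gaps}

As in \cite{ET17}, we use the fact that the phases along the edges return arbitrarily close to their initial values, an idea coming from \cite{BG00,BB13}. We apply it directly to the Bloch solutions.

\begin{proposition}\label{prop:recurrence}
There is a sequence $\tau_n\to\infty$ with the following property. If $J\subset(0,\infty)$ is compact and $k^2\notin\sigma(H_0)$ for all $k\in J$, then $(k+\tau_n)^2\notin\sigma(H)$ for all $k\in J$ and all sufficiently large $n$.
\end{proposition}

\begin{proof}
There are finitely many edge lengths $\ell$. By compactness we can choose integers $m_n$ such that $\e^{\im m_n\ell}$ converges for each of them and $\tau_n:=m_{n+1}-m_n\to\infty$. Then $\e^{\im\tau_n\ell}\to1$ for every $\ell$.

Suppose that, along a subsequence, $p_n=k_n+\tau_n$ with $k_n\in J$ and $p_n^2\in\sigma(H)$. Take Bloch solutions at these energies, with quasimomenta $\vartheta_n$. On each edge they have the form $A_n\e^{\im p_nx}+B_n\e^{-\im p_nx}$; we normalize the finite vector of coefficients on the edges of one period cell to length one. After passing to a further subsequence, $k_n\to k\in J$, $\vartheta_n\to\vartheta$, and the coefficients converge on this cell, hence on every edge. Their limits define a nonzero function $\psi=A\e^{\im kx}+B\e^{-\im kx}$ with quasimomentum $\vartheta$.

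Since $\e^{\im p_n\ell}\to\e^{\im k\ell}$, we have $\Psi_n\to\Psi$ and $\Psi_n'/p_n\to\Psi'/k$ at every vertex. Dividing the second equation of \eqref{coupling} by $p_n$ and taking limits, we get $(I-Q)\Psi=0$ and $Q\Psi'=0$. Thus $\psi$ is a Bloch solution for $H_0$ at energy $k^2$, a contradiction.
\end{proof}

\begin{corollary}
Theorems~\ref{thm:absence} and~\ref{thm:associated} hold.
\end{corollary}

\begin{proof}
The quadratic form of $H_0$ is $\|\psi'\|^2\ge0$, so a gap of $H_0$ contains some $k^2>0$. By the proposition, $\R\setminus\sigma(H)$ is then unbounded from above. So is $\sigma(H)$, as one sees by testing $H$ on rapidly oscillating functions supported inside an edge. Hence $H$ has infinitely many gaps. Theorem~\ref{thm:absence} is the case $H=H_0$.
\end{proof}

Taking an interval for $J$, we also recover the quantitative statement of \cite{ET17}: a gap of $H_0$ of width $w$ in the momentum variable gives infinitely many gaps of $H$ of width at least $w-\epsilon$, for any $\epsilon>0$.

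\section{Number of spectral gaps of the alternating lattice}\label{s:alternating}

Consider the square lattice with vertex set $\Z^2$ and edges of length one. Fix $\alpha>0$, and let $H_\alpha$ be the Hamiltonian with the $\delta$ coupling of strength $(-1)^m\alpha$ at the vertex $(m,n)$. It is periodic with respect to $2\Z\times\Z$.

\subsection{The spectral condition}

For $E=k^2\in\R$ put
\[
c=\cos k,\qquad s=\frac{\sin k}{k}.
\]
These are real continuous functions of $E$. They equal $1$ at $E=0$, and they equal $\cosh\kappa$ and $\kappa^{-1}\sinh\kappa$, respectively, at $E=-\kappa^2$.

\begin{proposition}\label{prop:condition}
A real number $E$ belongs to $\sigma(H_\alpha)$ if and only if both the following inequalities hold:
\begin{align}
\alpha|s|&\le4|c|+2,\label{A}\\
4|c|-2&\le\sqrt{\alpha^2s^2+4}.\label{B}
\end{align}
\end{proposition}

\begin{proof}
Let first $s\ne0$. A continuous solution of $-\psi''=E\psi$ is then determined by its vertex values $u(v)$, which can be arbitrary, and its derivative at $v$ towards a neighbour $w$ is $(u(w)-cu(v))/s$. The coupling condition at $v=(m,n)$ therefore reads
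\begin{equation}\label{discrete}
\sum_{w\sim v}u(w)=\bigl(4c+(-1)^m\alpha s\bigr)u(v).
\end{equation}
Bloch solutions have the form $u(m,n)=\e^{\im(m\vartheta_1+n\vartheta_2)}u_\pm$ with real $\vartheta_1,\vartheta_2$, where $\pm$ is the sign of $(-1)^m$. For them \eqref{discrete} becomes
\[
(4c-2\cos\vartheta_2\pm\alpha s)\,u_\pm=2\cos\vartheta_1\,u_\mp .
\]
The determinant of this system vanishes if and only if
\[
|4c-2\cos\vartheta_2|=\sqrt{\alpha^2s^2+4\cos^2\vartheta_1}.
\]
As $\vartheta_2$ and $\vartheta_1$ vary independently, the two sides fill the intervals
\[
\bigl[\max\{0,4|c|-2\},\,4|c|+2\bigr]\quad\text{and}\quad\bigl[\alpha|s|,\,\sqrt{\alpha^2s^2+4}\,\bigr].
\]
These intersect precisely when \eqref{A} and \eqref{B} hold, and \eqref{Bloch} gives the claim.

The zeros of $s$ are the points $(n\pi)^2$, $n\ge1$. Both inequalities hold in a neighbourhood of each of them, \eqref{A} by continuity and \eqref{B} because $|c|\le1$. These points thus belong to the closed set $\sigma(H_\alpha)$, as claimed.
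\end{proof}

The Bethe--Sommerfeld behaviour can already be seen. For $k>0$ the inequality \eqref{B} is automatic, so
\[
k^2\notin\sigma(H_\alpha)\quad\Longleftrightarrow\quad\alpha|\sin k|>k\,(2+4|\cos k|).
\]
This never happens for $k\ge\alpha/2$, and it does happen for $k=(n+\frac12)\pi$ once $\alpha>(2n+1)\pi$. It remains to check that there are no gaps except those around these points.

\subsection{Counting the gaps}

\begin{theorem}\label{thm:count}
The operator $H_\alpha$ has one gap containing $(n+\frac12)^2\pi^2$ for each integer $n\ge0$ with $(2n+1)\pi<\alpha$. These gaps are distinct and there are no others. Thus $H_\alpha$ has exactly $N$ gaps if and only if
\[
(2N-1)\pi<\alpha\le(2N+1)\pi .
\]
\end{theorem}

\begin{proof}
\emph{The inequality \eqref{A}.} The zeros of $s$ divide the real line into the intervals $J_0=(-\infty,\pi^2)$ and $J_n=(n^2\pi^2,(n+1)^2\pi^2)$, $n\ge1$. On $J_n$ the inequality reads $f(E)\ge\alpha$, where $f=(2+4|c|)/|s|$ is continuous and tends to $+\infty$ at both ends. We claim that $f$ strictly decreases up to $E_n=(n+\frac12)^2\pi^2$ and strictly increases afterwards.

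To the right of $E_n$ this is clear, since $k$ and $|\cos k|$ increase and $|\sin k|$ decreases. For $k=n\pi+t$ with $0<t<\frac\pi2$ we have
\[
\frac{\mathrm{d}f}{\mathrm{d}k}=\frac{(2+4\cos t)\sin t-(4+2\cos t)\,k}{\sin^2t}<0,
\]
because $\cos t<1$ and $\sin t<k$. For $E=-\kappa^2$, $\kappa>0$, the same calculation gives
\[
\frac{\mathrm{d}f}{\mathrm{d}\kappa}=\frac{(2+4\cosh\kappa)\sinh\kappa-(4+2\cosh\kappa)\,\kappa}{\sinh^2\kappa}>0,
\]
because $\cosh\kappa>1$ and $\sinh\kappa>\kappa$. This proves the claim.

The minimum of $f$ on $J_n$ is therefore $f(E_n)=(2n+1)\pi$. Consequently, \eqref{A} fails exactly on a union of bounded open intervals $G_n$, one for each $n$ with $(2n+1)\pi<\alpha$, such that $E_n\in G_n$ and $\overline{G_n}\subset J_n$.

\smallskip
\emph{The inequality \eqref{B}.} It holds for all $E\ge0$. For $E=-\kappa^2<0$ we square it and divide by $\cosh\kappa-1$, obtaining the equivalent form
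\[
\frac{16\,\kappa^2\cosh\kappa}{1+\cosh\kappa}\le\alpha^2 .
\]
The left-hand side strictly increases from $0$ to $\infty$. Hence \eqref{B} means that $E\ge E_*$ for a certain $E_*<0$. At $E_*$ it is an equality, so $\alpha|s|<4|c|-2$ there and \eqref{A} holds strictly. All the $G_n$ thus lie to the right of $E_*$, and $\sigma(H_\alpha)=[E_*,\infty)\setminus\bigcup_nG_n$ has precisely the gaps $G_n$.
\end{proof}

\begin{corollary}
Theorem~\ref{thm:existence} holds: one can take $H_\alpha$ with $\alpha=2N\pi$.
\end{corollary}

\section{The golden-mean lattice revisited}\label{s:golden}

Let now $H$ refer to the rectangular lattice with sides $a$ and $b$, where $a/b=\phi=(1+\sqrt5)/2$, and with the $\delta$ coupling of one strength $\alpha\in\R$ at all vertices. Put
\[
A_j=\frac{2\pi}{\sqrt5}\bigl(\phi^{2j}-\phi^{-2j}\bigr)\tan\Bigl(\frac\pi2\phi^{-2j}\Bigr),\quad j\ge1,\qquad A_\infty=\frac{\pi^2}{\sqrt5}.
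\]

\begin{theorem}[{\cite[Sec.~5]{ET17}}]\label{thm:golden}
The sequence $A_j$ strictly increases to $A_\infty$, and $H$ has
\begin{itemize}
\item[(i)] infinitely many gaps if $\alpha a>A_\infty$ or $\alpha a\le-A_\infty$;
\item[(ii)] no gaps if $-A_1\le\alpha a\le A_\infty$;
\item[(iii)] exactly $N\ge1$ gaps if $-A_{N+1}\le\alpha a<-A_N$.
\end{itemize}
\end{theorem}

For $m\in\N=\{1,2,\dots\}$ define
\[
d_+(m)=m\phi-\lfloor m\phi\rfloor,\qquad d_-(m)=\lceil m\phi\rceil-m\phi,\qquad g_\pm(m)=2\pi m\tan\Bigl(\frac\pi2d_\pm(m)\Bigr).
\]
The following gap criterion comes from \cite{Ex96,ET17}; we include its proof.

\begin{lemma}\label{lem:criterion}
There are no gaps for $\alpha=0$. For $\pm\alpha>0$ the gaps correspond bijectively to the pairs $(m,\ell)\in\N\times\{a,b\}$ with $g_\pm(m)<|\alpha|\ell$.
\end{lemma}

\begin{proof}
Let $D$ consist of the points $(m\pi/\ell)^2$, which are distinct for distinct pairs $(m,\ell)$. For $E=k^2\notin D$, the calculation leading to \eqref{discrete} shows that a Bloch solution exists if and only if
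\[
2k\sum_{\ell\in\{a,b\}}\frac{\cos\vartheta_\ell-\cos k\ell}{\sin k\ell}=\alpha
\]
for some $\vartheta_a,\vartheta_b$. The left-hand side fills an interval $[-M_-(E),M_+(E)]$. For $k>0$, with $t_\ell\in(0,\pi)$ the residue of $k\ell$ modulo $\pi$,
\[
M_+=2k\sum_\ell\tan\frac{t_\ell}2>0,\qquad M_-=2k\sum_\ell\cot\frac{t_\ell}2>0 .
\]
For $E=-\kappa^2$ we have $M_+=-2\kappa\sum_\ell\tanh\frac{\kappa\ell}2$ and $M_-=2\kappa\sum_\ell\coth\frac{\kappa\ell}2$, and the case $E=0$ is given by the limits. On each component of $\R\setminus D$, the function $M_+$ strictly increases to $+\infty$ and $M_-$ strictly decreases from $+\infty$. The latter claim follows from
\[
\frac{\mathrm{d}}{\mathrm{d}k}\Bigl(k\cot\frac{t_\ell}2\Bigr)=\frac{\sin t_\ell-k\ell}{2\sin^2(t_\ell/2)}<0,\qquad
\frac{\mathrm{d}}{\mathrm{d}\kappa}\Bigl(\kappa\coth\frac{\kappa\ell}2\Bigr)=\frac{\sinh\kappa\ell-\kappa\ell}{2\sinh^2(\kappa\ell/2)}>0 .
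\]
The spectrum thus accumulates at each point of $D$, so it contains $D$. Its threshold is the point of the unbounded component where $M_+=\alpha$. Above the threshold, a gap begins at $E\in D$ if $M_+(E+0)<\alpha$, a gap ends at $E\in D$ if $M_-(E-0)<-\alpha$, and by monotonicity there are no other gaps. At $E=(m\pi/\ell)^2$ the term belonging to $\ell$ vanishes in these limits. The other residue equals $\pi d_+(m)$, because $\phi^{-1}=\phi-1$. Hence $M_\pm(E\pm0)=g_\pm(m)/\ell$.
\end{proof}

In place of the approximation theory of \cite{ET17} we use the classical observation that the norm of a nonzero element of $\Z[\phi]$ is a nonzero integer. We also need the fact that the units of $\Z[\phi]$ are the numbers $\pm\phi^n$, $n\in\Z$ \cite[Sec.~15.4]{HW}.

\begin{proof}[Proof of Theorem~\ref{thm:golden}]
The expansion $\tan\frac{\pi d}2=\frac{4d}\pi\sum_{n=1,3,5,\dots}(n^2-d^2)^{-1}$ gives
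\[
A_j=\frac8{\sqrt5}\sum_{n=1,3,5,\dots}\frac{1-\phi^{-4j}}{n^2-\phi^{-4j}} .
\]
Hence $A_j$ strictly increases to $A_\infty$, and $A_1>8/\sqrt5>A_\infty/\phi$.

Let $d=d_\pm(m)\in(0,1)$, and let $p$ be the integer $m\phi\mp d$. The norm of $p-m\phi$ is $p^2-pm-m^2=(p-m\phi)(p+m\phi^{-1})$, and its modulus is the positive integer $q=d(\sqrt5\,m\mp d)$. Thus
\begin{equation}\label{norm}
\sqrt5\,md=q\pm d^2 .
\end{equation}
For the upper sign, and for the lower sign with $q\ge2$, the right-hand side exceeds one. In these cases $g_\pm(m)>\pi^2md>A_\infty$.

If $q=1$, then $d$ is a unit, so $d=\phi^{-n}$ with $n\ge1$. The identity $F_{n+1}-F_n\phi=(-\phi)^{-n}$ for the Fibonacci numbers shows that each $n$ occurs exactly once, namely for $m=F_n$, with the upper sign if $n$ is odd and the lower one if $n$ is even. By \eqref{norm} we then have $g_\pm(m)=\frac{2\pi}{\sqrt5}(d^{-1}\pm d)\tan\frac{\pi d}2$.

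To summarize, all values of $g_+$ exceed $A_\infty$, and $g_+(F_{2j+1})\to A_\infty$. Further, $g_-(F_{2j})=A_j$, and all the other values of $g_-$ exceed $A_\infty$. Lemma~\ref{lem:criterion} with $\ell=a$ now gives (i). Since $b<a$, the lemma also excludes gaps for $0\le\alpha a\le A_\infty$. Finally, let $-A_\infty<\alpha a<0$. Then $|\alpha|b<A_\infty/\phi<A_1$, so $\ell=b$ contributes nothing, and the number of gaps is the number of $j$ with $A_j<|\alpha|a$. This completes (ii) and proves (iii).
\end{proof}

\section{Concluding remarks}

Equation \eqref{discrete} explains why alternating the signs helps. It is a discrete Schr\"odinger equation with the potential $\pm\alpha s$, which tends to zero at high energies. A constant coupling would shift the spectrum $[-4,4]$ of the discrete operator, and this opens a gap next to each point where $|c|=1$. With alternating signs the two ends of that interval can only move outwards, which is the content of \eqref{B}. No gap opens in its interior once the potential is small, which is the content of \eqref{A}. The latter fact is an explicit instance of the theorem that small periodic potentials on $\Z^2$ open no gaps when one of the periods is odd \cite{EF17,HJ17}.

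The same device answers the question, left open in \cite{ET17}, about $\Z$-periodic graphs whose cells are joined by more than one link. Take the ladder with unit edges and $\delta$ couplings of strength $\alpha$ on one rail and $-\alpha$ on the other. The Bloch equations are $(3c-2\cos\vartheta\pm\alpha s)u_\pm=u_\mp$, so the proof of Proposition~\ref{prop:condition} gives the spectral condition
\[
3|c|-2\le\sqrt{1+\alpha^2s^2}\le3|c|+2 .
\]
It holds for all $k\ge\alpha/\sqrt3$ and fails for all sufficiently negative energies. In between there are finitely many gaps, since their endpoints are zeros of the nonzero entire functions $1+\alpha^2s^2-(3c\pm2)^2$ of $E$. If $\alpha>3\sqrt3\,\pi/2$, the condition holds at $k=\pi$ and fails at $k=3\pi/2$. For all such $\alpha$ the ladder is therefore a Bethe--Sommerfeld graph.

\end{document}
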